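\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{C_{\mathrm c}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{The Hunt--Muckenhoupt--Wheeden theorem for Sobolev spaces}
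\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the weights $w$ on $\R^d$ for which the Riesz transforms are bounded in the norm of $W^{k,p}(\R^d,w)$, or in its homogeneous counterpart, for all $d,k\ge1$ and $1<p<\infty$. The weight is only assumed to be locally integrable. The characterising condition is an inequality for polynomial oscillations on disjoint cubes, and it is strictly weaker than $A_p$. It is also equivalent to the Mikhlin multiplier theorem, to boundedness of the $H^\infty$-calculus of the Laplacian, and to the maximal inequality for the heat semigroup. It is open in $p$ and forces $w\in A_\infty$. For $p$-admissible weights and the homogeneous norm, it reduces to an explicit condition on averages of $w$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine the weights for which singular integrals and the functional calculus of the Laplacian are bounded in a weighted Sobolev norm. Throughout, $d,k\ge1$ are integers, $p\in(1,\infty)$, and a \emph{weight} is a non-negative $w\in L^1_{\rm loc}(\R^d)$ which is not zero almost everywhere. Let $I$ be either $\{0,\dots,k\}$ or $\{k\}$, and put
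\[
 Df:=(\nabla^mf)_{m\in I},\qquad
 \|f\|_W:=\|Df\|_{p,w}:=\Big(\int_{\R^d}|Df|^pw\dd x\Big)^{1/p}.
\]
The first choice gives the norm of $W^{k,p}(\R^d,w)$ and the second that of $\dot W^{k,p}(\R^d,w)$. We treat both at once.

For $k=0$ the answer is classical. Muckenhoupt \cite{Mu72} proved that the maximal operator is bounded on $L^p(w)$ exactly when $w\in A_p$. Hunt, Muckenhoupt and Wheeden \cite{HMW73} proved the same for the Hilbert transform; see \cite{CF74} and \cite[Chapter V]{St93} for the Riesz transforms. Convolutions commute with derivatives, so $A_p$ remains sufficient for $k\ge1$. It is the standing assumption in weighted Sobolev estimates for singular integrals, including the recent sharp ones in \cite{DP26,DWW23}.

However, many weights arising in partial differential equations lie outside $A_p$. One source is the class of $p$-admissible weights of degenerate elliptic theory \cite{HKM93}. Another is given by large powers of the distance to a boundary. For the latter, Krylov \cite{Kr99} developed a regularity theory for the heat equation on the half-space, and Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV25} obtained a bounded $H^\infty$-calculus for the shifted Dirichlet and Neumann Laplacians.

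The closest earlier characterisation is one-dimensional. Adams \cite{Ad82} showed that the Hilbert transform is bounded in $L^p(w)$ on functions with $k$ vanishing moments if and only if $w=|q|^pv$, where $v\in A_p$ and $q$ is a polynomial of degree at most $k$; see also \cite{SW82}. This settles the case $d=1$, $I=\{k\}$, in which being a $k$-th derivative amounts to finitely many linear conditions. For $d\ge2$ the constraint has infinite codimension, and we know of no earlier characterisation for any $k\ge1$. The $T1$ theorem of Sawyer and Wick \cite{SW22} concerns a different scale, namely doubling measures, $p=2$ and small fractional smoothness.

Our purpose is to solve the problem in all dimensions and for all orders. Let $\cP_n$ be the space of polynomials of degree at most $n$, with $\cP_{-1}=\{0\}$. For a cube $Q$ of side length $\ell(Q)$, define
\[
 E(f,Q):=\max_{m\in I}\ \ell(Q)^{-m}\inf_{\pi\in\cP_{m-1}}\fint_Q|f-\pi|\dd x .
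\]
We write $R=(R_1,\dots,R_d)$ for the Riesz transforms, $T_{\mathfrak m}$ for the Fourier multiplier with symbol $\mathfrak m$, and
\[
 [\mathfrak m]_n:=\max_{|\alpha|\le n}\sup_{\xi\ne0}|\xi|^{|\alpha|}|\partial^\alpha\mathfrak m(\xi)|,\qquad
 \Sigma_\omega:=\{z\ne0:|\arg z|<\omega\}.
\]
Fix a real radial Schwartz function $\phi$ with $\hat\phi=1$ for $|\xi|\le1$ and $\hat\phi=0$ for $|\xi|\ge2$. Put $\phi_j:=2^{jd}\phi(2^j\cdot)$, $\psi_j:=\phi_j-\phi_{j-1}$ and $SF:=(\sum_{j\in\Z}|\psi_j*F|^2)^{1/2}$.

\begin{theorem}\label{thm:main}
For every weight $w$ the following are equivalent. Each inequality is required for all $f\in\Cc^\infty(\R^d)$.
\begin{enumerate}[(i)]
\item\label{it:cubes} Uniformly over all finite families $\mathcal Q$ of pairwise disjoint cubes,
\[
 \sum_{Q\in\mathcal Q}w(Q)\,E(f,Q)^p\lesssim\|f\|_W^p .
\]
\item\label{it:riesz} $\|R_jf\|_W\lesssim\|f\|_W$ for $j=1,\dots,d$.
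\item\label{it:mikhlin} There is an $n$ such that $\|T_{\mathfrak m}f\|_W\lesssim[\mathfrak m]_n\|f\|_W$ whenever $[\mathfrak m]_n<\infty$.
\item\label{it:calculus} For some, or equivalently for every, $\omega\in(0,\frac\pi2)$,
\[
 \|h(-\Delta)f\|_W\lesssim\|h\|_{H^\infty(\Sigma_\omega)}\|f\|_W,\qquad h\in H^\infty(\Sigma_\omega).
\]
\item\label{it:maximal} $\big\|\sup_{t>0}|e^{t\Delta}Df|\big\|_{p,w}\lesssim\|f\|_W$.
\item\label{it:LP} $w\in A_\infty$ and $\|S(Df)\|_{p,w}\eqsim\|f\|_W$.
\end{enumerate}
Moreover, for fixed $w$ and $I$, the set of $p\in(1,\infty)$ for which these assertions hold is open.
\end{theorem}

For $k=0$, condition \ref{it:cubes} is the $A_p$ condition. The classical proofs rely on multiplying functions by indicators and on testing with $w^{1-p'}$. Neither operation preserves gradients, and we replace them by two arguments.

The first shows that a weak type bound for a Calder\'on-type maximal function implies strong type bounds for all nearby exponents. It uses the averaging of many truncations, an idea of Keith and Zhong \cite{KZ08}. We apply it to a Sobolev version of the Fefferman--Stein decomposition (see \cite[Chapter III]{St93}, and \cite{Mi90} for Hardy--Sobolev spaces).

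The second shows that $w\in A_\infty$. If $w$ oscillates on too many scales, then an oscillating gradient can be cancelled in $L^p(w)$ by a gradient of much higher frequency whose Riesz transforms are small. We sort the oscillations of $w$ by direction, in the manner of the sectorial decomposition in \cite{AHLMT02}, and obtain a Carleson estimate of the kind introduced in \cite{FKP91}. A related qualitative principle for singular measures is due to De Philippis and Rindler \cite{DR16}.

For $p$-admissible weights the test functions can be eliminated from \ref{it:cubes}. Here $w$ is \emph{$p$-admissible} if it is doubling and
\begin{equation}\label{eq:poincare}
 \inf_{c\in\mathbb C}\int_Q|f-c|^pw\lesssim\ell(Q)^p\int_Q|\nabla f|^pw
\end{equation}
for all cubes $Q$ and smooth $f$; see \cite{HK00,HKM93} for equivalent definitions. Let $w_{Q,j}$ be obtained by averaging $w$ over each of the $2^{jd}$ congruent subcubes of $Q$.

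\begin{corollary}\label{cor:admissible}
Let $I=\{k\}$. If the assertions of Theorem \ref{thm:main} hold, then there is a $\sigma<k$ such that
\begin{equation}\label{eq:explicit}
 \Big(\fint_Qw\Big)\Big(\fint_Qw_{Q,j}^{1-p'}\Big)^{p-1}\lesssim2^{j\sigma p}\qquad\text{for all cubes $Q$ and all }j\ge0.
\end{equation}
For $p$-admissible $w$ the converse is true. In particular, every $p$-admissible weight satisfies the assertions for all sufficiently large $k$.
\end{corollary}

The case $\sigma=0$ of \eqref{eq:explicit} is $A_p$. A Poincar\'e inequality is not necessary in Theorem \ref{thm:main}: the following weights violate \eqref{eq:poincare} when $\gamma>p-1$.

\begin{corollary}\label{cor:power}
Let $\gamma>-1$. Put $w(x)=|x_1|^\gamma$ if $I=\{k\}$, and $w(x)=\min\{|x_1|,1\}^\gamma$ if $I=\{0,\dots,k\}$. Then the assertions of Theorem \ref{thm:main} hold if and only if
\[
 \gamma<(k+1)p-1\quad\text{and}\quad\gamma\notin\{p-1,2p-1,\dots,kp-1\}.
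\]
\end{corollary}

\begin{remark}
Some comments on the form of the result are in order.
\begin{enumerate}[(i)]
\item For a general weight, the completion of $\Cc^\infty$ under $\|\cdot\|_W$ need not be a space of distributions. This is why we state norm inequalities for test functions. The multipliers above map test functions to smooth functions, so all the norms are defined in $[0,\infty]$.
\item Corollary \ref{cor:power} shows that, unlike $A_p$, our classes do not increase with $p$.
\item Families of cubes are needed in \ref{it:cubes}, see Remark \ref{rem:single}. They play a similar role in Diening's theorem on variable Lebesgue spaces \cite{Di05}.
\end{enumerate}
\end{remark}

\subsubsection*{Outline}
Section \ref{sec:maximal} contains the maximal function estimates, and Section \ref{sec:Ainfty} the necessity of $A_\infty$. The two are combined in Section \ref{sec:proof} to prove the theorem and its corollaries.

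\subsection*{Notation}
A cube is a set $Q=x_Q+\ell(Q)[0,1)^d$, and $cQ$ is its concentric dilate. We call $Q$ \emph{small} if $I=\{k\}$ or $\ell(Q)\le1$, and \emph{large} otherwise. Thus there are no large cubes in the homogeneous case. The standard dyadic cubes form $\cD$. The $2^{jd}$ congruent subcubes of $Q$ form $\cD_j(Q)$, and $\cD(Q):=\bigcup_{j\ge0}\cD_j(Q)$. We write
\[
 \theta^Q(x):=\theta\Big(\frac{x-x_Q}{\ell(Q)}\Big),\qquad
 \langle u\rangle_{r,Q}:=\Big(\frac1{w(Q)}\int_Q|u|^rw\Big)^{1/r}.
\]
Integrals, and the averages $\fint$, refer to Lebesgue measure. Tensors carry the Euclidean norm. The Schwartz class is $\cS$, the Hardy--Littlewood maximal operator is $M$, and the \emph{spectrum} of a function is the support of its Fourier transform.

A weight is \emph{doubling} if $w(3Q)\lesssim w(Q)$. In that case there is a $\beta\ge d$ such that
\begin{equation}\label{eq:doubling}
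 w(Q)\lesssim\Big(\frac{\ell(Q)}{\ell(P)}\Big)^\beta w(P)\quad(P\subseteq Q),\qquad
 \int_{\R^d}\Big(1+\frac{|x-x_Q|}{\ell(Q)}\Big)^{-\beta-1}w\lesssim w(Q).
\end{equation}
Implicit constants may depend on $d,k,p,w$ and on fixed auxiliary parameters, but not on $f$ or on the cubes.

\section{Maximal function estimates}\label{sec:maximal}

In this section $w$ is doubling and $L\ge\max\{k,\beta\}$ is a fixed integer. We construct truncations in Section \ref{subsec:trunc}, use them to improve weak type bounds in Section \ref{subsec:improve}, and return to $E(f,Q)$ in Section \ref{subsec:osc}.

Let $\cB_n(x,r)$ be the set of $\zeta\in\Cc^\infty(B(x,r))$ with $|\partial^\alpha\zeta|\le r^{-d-|\alpha|}$ for $|\alpha|\le n$. Define
\begin{align*}
 \mathcal M_nF(x)&:=\sup\Big\{\Big|\int F\zeta\Big|:r>0,\ \zeta\in\cB_n(x,r)\Big\},\\
 \cN f(x)&:=\sup\Big\{r^{-m}\Big|\int f\zeta\Big|:m\in I,\ r>0,\ \zeta\in\cB_{L+1}(x,r),\ \zeta\perp\cP_{m-1}\Big\}.
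\end{align*}
The operator $\cN$ is sublinear. For $f\in\Cc^k$, the function $\cN f$ is lower semicontinuous and tends to zero at infinity, and
\begin{equation}\label{eq:Nbasic}
 |Df(x)|\le\sup_{t>0}|e^{t\Delta}Df(x)|\lesssim\cN f(x)\lesssim\sup_{Q\text{ centred at }x}E(f,Q)\lesssim\|Df\|_\infty .
\end{equation}
For the second inequality, split the Gaussian over dyadic annuli and move the derivatives onto the pieces. We also have
\begin{equation}\label{eq:NM}
 \cN f\lesssim\mathcal M_{L+1}(Df).
\end{equation}
Indeed, by integrating in one variable at a time, any $\zeta\in\Cc^\infty((-1,1)^d)$ with $\zeta\perp\cP_{m-1}$ can be written as $\sum_{|\alpha|=m}\partial^\alpha\zeta_\alpha$, where $\zeta_\alpha\in\Cc^\infty((-1,1)^d)$ and $\|\zeta_\alpha\|_{C^{L+1}}\lesssim\|\zeta\|_{C^{L+1}}$.

\subsection{Truncation}\label{subsec:trunc}
A \emph{$Q$-bump} is a smooth $\zeta$ supported in $cQ$ with $|\partial^\alpha\zeta|\lesssim\ell(Q)^{-d-|\alpha|}$ for $|\alpha|\le L+1$. Here $c$ is a sufficiently large dimensional constant. A \emph{cut-off for $Q$} is a function $\varphi\ge0$ such that $\varphi/|Q|$ is a $Q$-bump and $\int\varphi\gtrsim|Q|$.

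For $-1\le n\le L$, let $(e_i)$ be a real orthonormal basis of $\cP_n$ in $L^2(\varphi/|Q|)$, and let
\[
 \Pi_n^\varphi f:=\sum_ie_i\,\frac1{|Q|}\int fe_i\varphi
\]
be the associated projection. Since $\varphi\gtrsim1$ on a ball of radius comparable to $\ell(Q)$, we have $|\partial^\alpha e_i|\lesssim\ell(Q)^{-|\alpha|}$ on $cQ$.

\begin{lemma}\label{lem:proj}
Let $\varphi,\varphi'$ be cut-offs for $Q$, let $m\in I$ and $m-1\le n\le n'\le L$, and let $\lambda\ge\inf_{cQ}\cN f$. Then, for every $Q$-bump $\zeta$ and every $\alpha$,
\[
 \Big|\int(f-\Pi_n^\varphi f)\zeta\Big|\lesssim\lambda\ell(Q)^m,\qquad
 \sup_{cQ}\big|\partial^\alpha(\Pi_{n'}^{\varphi'}f-\Pi_n^\varphi f)\big|\lesssim\lambda\ell(Q)^{m-|\alpha|}.
\]
\end{lemma}

\begin{proof}
The integral equals $\int f\zeta'$, where $\zeta':=\zeta-|Q|^{-1}\varphi\sum_ie_i\int e_i\zeta$ is a $Q$-bump annihilating $\cP_n$. This gives the first estimate. The second follows from it, because the difference of the projections is $\Pi_{n'}^{\varphi'}(f-\Pi_n^\varphi f)$.
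\end{proof}

\begin{lemma}\label{lem:trunc}
Let $f\in\Cc^\infty$, $\lambda>0$ and $U:=\{\cN f>\lambda\}$. Then $f=g+b$ with $g,b\in\Cc^k$ and
\[
 Db=0\text{ on }U^c,\qquad|Dg|\lesssim\lambda,\qquad\int_{U^c}(\cN b)\,w\lesssim\lambda\,w(U).
\]
\end{lemma}

\begin{proof}
The set $U$ is open and bounded, and we may assume it is non-empty. Take a Whitney decomposition of $U$ with the usual partition of unity $(\varphi_Q)$, supported in the cubes $\frac98Q$. Each $\varphi_Q$ is a cut-off for $Q$ and for its neighbours, and $cQ$ meets $U^c$. Put
\[
 \pi_Q:=\Pi_L^{\varphi_Q}f,\qquad b_Q:=(f-\pi_Q)\varphi_Q,\qquad b:=\sum_Qb_Q,\qquad g:=f-b.
\]
Taylor's theorem gives $|\partial^\alpha b_Q|\lesssim\|\nabla^{L+1}f\|_\infty\ell(Q)^{L+1-|\alpha|}$ for $|\alpha|\le L$. The supports have bounded overlap, so the series converges in $C^L$ and $Db=0$ on $U^c$. By \eqref{eq:Nbasic}, $|Dg|\lesssim\lambda$ on $U^c$.

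Given a Whitney cube $Q$ and $m\in I$, let $\pi:=\Pi_{m-1}^{\varphi_Q}f$. Near $Q$ we have $g-\pi=\sum_P(\pi_P-\pi)\varphi_P$, where $P$ runs over $Q$ and its neighbours. Lemma \ref{lem:proj} and the product rule give $|\nabla^mg|\lesssim\lambda$ on $Q$.

Finally, let $x\in U^c$ and $\zeta\in\cB_{L+1}(x,r)$ with $\int b_Q\zeta\ne0$. Then $r\gtrsim\ell(Q)+|x-x_Q|$. If $\pi$ now denotes the Taylor polynomial of $\zeta$ of degree $L$ at $x_Q$, then $(r/\ell(Q))^{d+L+1}\varphi_Q(\zeta-\pi)$ is a $Q$-bump. As $b_Q\perp\cP_L$, Lemma \ref{lem:proj} yields for $m\in I$
\[
 r^{-m}\Big|\int b_Q\zeta\Big|=r^{-m}\Big|\int(f-\pi_Q)\varphi_Q(\zeta-\pi)\Big|\lesssim\lambda\Big(\frac{\ell(Q)}r\Big)^{d+L+1+m}.
\]
Hence $\cN b_Q(x)\lesssim\lambda(1+|x-x_Q|/\ell(Q))^{-\beta-1}$ on $U^c$. Integrate using \eqref{eq:doubling} and sum over $Q$.
\end{proof}

\subsection{From weak type to strong type}\label{subsec:improve}
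Averaging $n$ truncations produces an error of order $n^{1-p}$, which can be absorbed.

\begin{proposition}\label{prop:improve}
Suppose that $\lambda^pw(\{\cN f>\lambda\})\lesssim\|f\|_W^p$ for all $f\in\Cc^\infty$ and $\lambda>0$. Then, for all $q$ in a neighbourhood of $p$,
\begin{equation}\label{eq:strong}
 \|\cN f\|_{q,w}\lesssim\|Df\|_{q,w},\qquad f\in\Cc^\infty.
\end{equation}
\end{proposition}

\begin{proof}
By mollification and Fatou's lemma, the hypothesis extends to $\Cc^k$. Fix $f\in\Cc^\infty$. For $j\in\Z$, let $U_j:=\{\cN f>2^j\}$ and let $f=g_j+b_j$ be the decomposition of Lemma \ref{lem:trunc}. The sequence $a_j:=2^{jp}w(U_j)$ is bounded.

\textit{Step 1: a recursive inequality.} In this step the constants do not depend on the integer $n\ge1$. Write $f=v_j+h_j+u_j$, where
\[
 v_j:=\frac1n\sum_{i=j-2n}^{j-n-1}g_i,\qquad
 h_j:=\frac1n\sum_{i=j+n+1}^{j+2n}g_i-v_j,\qquad
 u_j:=\frac1n\sum_{i=j+n+1}^{j+2n}b_i .
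\]
By \eqref{eq:Nbasic} we have $\cN v_j\lesssim2^{j-n}$, so $\cN v_j\le2^j/3$ for large $n$. Chebyshev's inequality on the complement of $U_{j+n+1}$ gives
\[
 2^{jp}w(\{\cN u_j>2^j/3\})\lesssim2^{jp}\sum_{i=j+n+1}^{j+2n}2^{i-j}w(U_i)\le2^{-n(p-1)}\sum_{|i-j|\le2n}a_i .
\]
In $Dh_j$, insert $Dg_i=\one_{U_i^c}Df+\one_{U_i}Dg_i$. The total coefficient of $Df$ lies in $[0,1]$, and it vanishes outside $U_{j-2n}$ and inside $U_{j+2n}$. The remaining terms are bounded by a multiple of $n^{-1}\max_{|i-j|\le2n}2^i\one_{U_i}$. Therefore
\[
 \|h_j\|_W^p\lesssim y_j+n^{-p}\sum_{|i-j|\le2n}a_i,\qquad y_j:=\int_{U_{j-2n}\setminus U_{j+2n}}|Df|^pw .
\]
Apply the hypothesis to $h_j$ at level $2^j/3$. Since $2^{-n(p-1)}\lesssim n^{-p}$, we obtain
\[
 a_j\le Cy_j+(Ka)_j,\qquad(Ka)_j:=Cn^{-p}\sum_{|i-j|\le2n}a_i .
\]

\textit{Step 2: absorption.} Fix a large $n$ with $C(4n+1)n^{-p}\le\frac14$. The operator $K$ is positive and has norm at most $\frac14$ on $\ell^\infty$. As $a$ is bounded, iteration gives $a\le C\sum_{s\ge0}K^sy$. If $q>1$ and $|q-p|\le\frac1{2n}$, then $K$ has norm at most $\frac12$ on $\ell^1$ with weight $2^{j(q-p)}$. Thus
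\[
 \|\cN f\|_{q,w}^q\eqsim\sum_j2^{j(q-p)}a_j\lesssim\sum_j2^{j(q-p)}y_j\lesssim\int_{\{Df\ne0\}}(\cN f)^{q-p}|Df|^pw .
\]
For $q\le p$, use $|Df|\lesssim\cN f$. For $q>p$, the last integral is finite because $\cN f$ is bounded, and H\"older's inequality gives \eqref{eq:strong}.
\end{proof}

\subsection{Control of oscillations}\label{subsec:osc}
The operator $\cN$ only involves smooth test functions. To control the $L^1$-oscillations $E(f,Q)$, we use the room in the exponent provided by Proposition \ref{prop:improve}. From now on, $\varphi\in\Cc^\infty((0,1)^d)$ is a fixed non-negative function with integral one.

\begin{proposition}\label{prop:osc}
Let $1<q<r<\infty$ and assume \eqref{eq:strong}. If $Q$ is small and $u\ge0$ is constant on each cube of $\cD_j(Q)$, then
\begin{equation}\label{eq:step}
 \fint_Qu\lesssim2^{jkq/r}\langle u\rangle_{r,Q}.
\end{equation}
Furthermore, $E(f,Q)\lesssim\langle\cN f\rangle_{r,Q}$ for all cubes $Q$ and all $f\in\Cc^\infty$.
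\end{proposition}

\begin{proof}
\textit{Step 1: step functions.} Let $u_P$ be the value of $u$ on $P\in\cD_j(Q)$, and put $h:=\sum_Pu_P\varphi^P$. There is a $Q$-bump which equals $|Q|^{-1}$ on $Q$ and annihilates $\cP_{k-1}$. Hence $\cN h\gtrsim\ell(Q)^{-m}\fint_Qu$ on $Q$ for every $m\in I$.

If $Q$ is small, then $|Dh|\lesssim2^{jk}\ell(Q)^{-k}u\one_Q$, and \eqref{eq:strong} gives $\fint_Qu\lesssim2^{jk}\langle u\rangle_{q,Q}$. Apply this to $u^{r/q}$ and use Jensen's inequality to get \eqref{eq:step}. If $Q$ is large and $2^{-j}\ell(Q)\ge\frac12$, then $|Dh|\lesssim u\one_Q$. The same argument with $m=0$ gives
\begin{equation}\label{eq:steplarge}
 \fint_Qu\lesssim\langle u\rangle_{r,Q}.
\end{equation}

\textit{Step 2: small cubes.} For $P\in\cD(Q)$ put $\pi_P:=\Pi_{k-1}^{\varphi^P}f$. Then $\pi_P(x)\to f(x)$ as $P$ shrinks to $x$. If $P'$ is a child of $P$, Lemma \ref{lem:proj} gives $|\pi_{P'}-\pi_P|\lesssim\ell(P)^k\inf_P\cN f$ on $P$. Telescoping and \eqref{eq:step} yield
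\begin{align*}
 \ell(Q)^{-k}\fint_Q|f-\pi_Q|&\lesssim\sum_{j\ge0}2^{-jk}\fint_Q\sum_{P\in\cD_j(Q)}\big(\inf_P\cN f\big)\one_P\\
 &\lesssim\sum_{j\ge0}2^{-jk(1-q/r)}\langle\cN f\rangle_{r,Q}\lesssim\langle\cN f\rangle_{r,Q}.
\end{align*}
If $m\in I$ and $m<k$, then $\ell(Q)^k\le\ell(Q)^m$, and Lemma \ref{lem:proj} gives $|\pi_Q-\Pi_{m-1}^{\varphi^Q}f|\lesssim\ell(Q)^m\inf_Q\cN f$ on $Q$. This proves the bound for $E(f,Q)$.

\textit{Step 3: large cubes.} Here $E(f,Q)\le\fint_Q|f|$. Choose $j$ with $2^{-j}\ell(Q)\in(\frac12,1]$, apply \eqref{eq:steplarge} with $u_P=\fint_P|f|\le E(f,P)$, and use Step 2 on each $P$.
\end{proof}

\section{Necessity of the \texorpdfstring{$A_\infty$}{A-infinity} condition}\label{sec:Ainfty}

This section is devoted to the following result, which will give us access to weighted Hardy spaces.

\begin{proposition}\label{prop:Ainfty}
Assume that one of the two estimates
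\begin{equation}\label{eq:hyp}
 \|Rf\|_W\lesssim\|f\|_W,\qquad\sup_{t>0}\|e^{t\Delta}f\|_W\lesssim\|f\|_W
\end{equation}
holds for all $f\in\Cc^\infty$. Then $w\in A_\infty$.
\end{proposition}

\subsection{Doubling and almost orthogonality}

\begin{lemma}\label{lem:doubling}
If Theorem \ref{thm:main}\ref{it:cubes} or one of the estimates \eqref{eq:hyp} holds, then $w$ is doubling.
\end{lemma}

\begin{proof}
Put $m=k$ if $Q$ is small and $m=0$ if $Q$ is large. For $\theta\in\Cc^\infty((0,1)^d)$ we have
\[
 \|\theta^Q\|_W^p\le C_\theta\,\ell(Q)^{-mp}w(Q).
\]
Since $E(\varphi^Q,3Q)\gtrsim\ell(Q)^{-m}$, assertion \ref{it:cubes} implies $w(3Q)\lesssim w(Q)$.

In the other cases, let $T$ be $R_1$ or $e^\Delta$. Away from the origin, the kernel of $T$ is smooth and agrees with a polynomial on no open set. So for each $x$ there is a $\theta\in\Cc^\infty((0,1)^d\setminus\{x\})$ with $\nabla^mT\theta(x)\ne0$. By compactness, finitely many $\theta_i$ satisfy $\sum_i|\nabla^mT\theta_i|^p\ge1$ on $[-1,2]^d$. Apply \eqref{eq:hyp} to the functions $\theta_i^Q$, with $t=\ell(Q)^2$ in the second case.
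\end{proof}

For the rest of this section $w$ is doubling. By \eqref{eq:doubling}, approximation and Fatou's lemma, each estimate in \eqref{eq:hyp} extends from $\Cc^\infty$ to $\cS$. For $\theta\in\cS$, put
\[
 [\theta]_Q:=\frac1{w(Q)}\int_{\R^d}\theta^Qw .
\]
We need a version of the standard molecular estimate for the measure $w\dd x$.

\begin{lemma}\label{lem:orth}
For $\theta\in\cS$ and finitely many non-zero coefficients $(c_Q)_{Q\in\cD}$,
\[
 \Big\|\sum_Qc_Q\big(\theta^Q-[\theta]_Q\one_Q\big)\Big\|_{p,w}\le C\Big\|\Big(\sum_Q|c_Q|^2\one_Q\Big)^{1/2}\Big\|_{p,w},
\]
where $C$ depends only on $\theta,d,p$ and the doubling constant.
\end{lemma}

\begin{proof}
First let $P$ run over finitely many cubes of one dyadic grid. Suppose that $u_P$ vanishes outside $P$, satisfies $\int u_Pw=0$, and has Lipschitz constant at most $\lambda_P/\ell(P)$ on $P$. Expand $u_P=\sum_{s\ge0}u_{P,s}$ into martingale differences with respect to $w\dd x$ and the partitions $\cD_s(P)$. Then $|u_{P,s}|\lesssim2^{-s}\lambda_P\one_P$. Burkholder's inequality for each fixed $s$, followed by summation in $s$, gives
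\begin{equation}\label{eq:burkholder}
 \Big\|\sum_Pu_P\Big\|_{p,w}\lesssim\Big\|\Big(\sum_P\lambda_P^2\one_P\Big)^{1/2}\Big\|_{p,w}.
\end{equation}

Now write $\theta=\sum_{i\ge0}\theta_i$, where $\theta_i$ is supported in $B(0,2^{i+1})$ and $\|\theta_i\|_{C^1}\lesssim_A2^{-iA}$ for every $A$. By doubling, $[\varphi]_Q\eqsim1$ and $|[\theta_i]_Q|\lesssim_A2^{-iA}$ for every $A$. We have
\[
 \theta^Q-[\theta]_Q\one_Q=[\theta]_Q\Big(\frac{\varphi^Q}{[\varphi]_Q}-\one_Q\Big)+\sum_{i\ge0}\Big(\theta_i^Q-\frac{[\theta_i]_Q}{[\varphi]_Q}\varphi^Q\Big).
\]
The first term is covered by \eqref{eq:burkholder}. The $i$-th term of the series has $w$-mean zero and Lipschitz constant $\lesssim_A2^{-iA}/\ell(Q)$. It is supported in a cube $P(Q)\supseteq Q$ of side comparable to $2^i\ell(Q)$, which can be taken from one of $3^d$ fixed shifted dyadic grids. Each cube occurs as $P(Q)$ for $O(2^{id})$ cubes $Q$. By \eqref{eq:burkholder} and Cauchy--Schwarz, the $i$-th terms contribute at most
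\[
 C_A2^{-i(A-1-d/2)}\Big\|\Big(\sum_Q|c_Q|^2\one_{P(Q)}\Big)^{1/2}\Big\|_{p,w}.
\]
Finally $\one_{P(Q)}\lesssim2^{i\beta}M_w\one_Q$, where $M_w$ is the maximal operator of the doubling measure $w\dd x$. Apply the Fefferman--Stein vector-valued inequality for $M_w$, take $A$ large, and sum over $i$.
\end{proof}

\subsection{Directions of oscillation}
For $Q\in\cD$ of side $2^{-j}$, we measure the oscillation of $w$ by
\[
 \tau_Q:=\frac{|Q|}{w(Q)}\sup_Q|\psi_j*w| .
\]
By \eqref{eq:doubling}, $\tau_Q\le\Lambda$ for a constant $\Lambda$. For dyadic cubes of equal size, put $\rho(Q,P):=1+|x_Q-x_P|/\ell(Q)$. Then $\rho(Q,P')\le\rho(Q,P)\rho(P,P')$ and $w(P)\lesssim\rho(Q,P)^\beta w(Q)$. Let $A:=\beta+d+1$. We call $Q$ \emph{dominant} if $\tau_Q>0$ and $\tau_P\le\rho(Q,P)^A\tau_Q$ for all $P\in\cD$ of the same size.

\begin{lemma}\label{lem:directions}
For every $\eps>0$, the dominant cubes can be divided into finitely many families $\cG$ with the following property. For each $\cG$ there are a unit vector $\nu$ and a function $\eta\in\cS$, with compact spectrum not containing $0$, such that
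\begin{equation}\label{eq:directions}
 \big|[\nabla^k\eta]_Q-\tau_Q\nu^{\otimes k}\big|+\big|[R\nabla^k\eta]_Q\big|\le\eps\tau_Q,\qquad Q\in\cG.
\end{equation}
\end{lemma}

\begin{proof}
For a dominant cube $Q$ of side $2^{-j}$, let
\[
 v_Q(y):=\frac{(\psi_j*w)(x_Q+2^{-j}y)}{\sup_Q|\psi_j*w|}.
\]
For a suitable constant $C$, all $v_Q$ belong to the set $\mathcal K$ of real functions $v$ with spectrum in $\{\frac12\le|\xi|\le2\}$ such that
\[
 \sup_{[0,1]^d}|v|=1,\qquad|v(y)|\le C(1+|y|)^{A+\beta}.
\]
Since $v=\phi_2*v$, the set $\mathcal K$ is compact for locally uniform convergence. Pairing with a Schwartz function is continuous on $\mathcal K$.

Fix $v\in\mathcal K$, choose $\xi_0$ in its spectrum, and put $\nu:=\xi_0/|\xi_0|$. Consider the linear map
\[
 \zeta\mapsto\Big(\int v\,\nabla^k\zeta,\ \int v\,R\nabla^k\zeta\Big)\in(\R^d)^{\otimes k}\times(\R^d)^{\otimes(k+1)}
\]
on real functions $\zeta$ with $\hat\zeta\in\Cc^\infty(\R^d\setminus\{0\})$. We claim that $(\nu^{\otimes k},0)$ is in its range. Let the pair $(a,b)$ of real tensors annihilate the range. Then $\int v\,(a\cdot\nabla^k\zeta+b\cdot R\nabla^k\zeta)=0$ for complex $\zeta$ of the same kind as well. The spectrum of $v$ is symmetric, so
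\[
 a\cdot\xi^{\otimes k}-\ii|\xi|^{-1}\,b\cdot\xi^{\otimes(k+1)}=0
\]
for all $\xi$ in this spectrum. Taking the real part at $\xi_0$ gives $a\cdot\nu^{\otimes k}=0$, which proves the claim.

Let $\zeta$ be a preimage of $(\nu^{\otimes k},0)$. For all $v'$ in a neighbourhood of $v$ in $\mathcal K$,
\[
 \Big|\int v'\,\nabla^k\zeta-\nu^{\otimes k}\Big|+\Big|\int v'\,R\nabla^k\zeta\Big|\le\eps.
\]
Cover $\mathcal K$ by finitely many such neighbourhoods, sort the cubes according to the position of $v_Q$, and put $\eta:=\psi_0*\zeta$. Since $\psi_0$ is even, $[\psi_0*\theta]_Q=\tau_Q\int v_Q\theta$ for all $\theta\in\cS$. This gives \eqref{eq:directions}.
\end{proof}

\subsection{A Carleson estimate}
We now carry out the cancellation argument described in the introduction.

\begin{lemma}\label{lem:carleson}
Under the assumption of Proposition \ref{prop:Ainfty}, every small $Q_0\in\cD$ satisfies
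\[
 \sum_{Q\in\cD(Q_0)}\tau_Q^2w(Q)\lesssim w(Q_0).
\]
\end{lemma}

\begin{proof}
We claim that there are $\eps\in(0,1)$ and $N\ge\Lambda^2$ such that, for every family $\cG$ given by Lemma \ref{lem:directions} and every small $Q_0\in\cD$,
\begin{equation}\label{eq:claim}
 w\Big(\Big\{x\in Q_0:\sum_{Q\in\cG\cap\cD(Q_0)}\tau_Q^2\one_Q(x)\le N\Big\}\Big)\ge\eps^pw(Q_0).
\end{equation}
The claim is proved in Steps 1--3. Translate, dilate and normalise $w$ so that $Q_0=[0,1)^d$ and $w(Q_0)=1$. This preserves the doubling constant, the numbers $\tau_Q$ for $Q\in\cD(Q_0)$, and \eqref{eq:directions}. Since the original cube was small, \eqref{eq:hyp} gives
\begin{equation}\label{eq:rescaled}
 \|T\nabla^kf\|_{p,w}\le C_0\sum_{m=0}^k\|\nabla^mf\|_{p,w},\qquad f\in\cS,
\end{equation}
with $C_0$ independent of $Q_0$. Here either $T=R$, or $T=e^{\lambda^{-2}\Delta}$ with $\lambda\ge1$ arbitrary. We shall choose $\lambda$, $\eps$ and $N$ in this order.

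\textit{Step 1: an oscillating gradient.} Fix $\chi\in\Cc^\infty((0,1)^d)$ with $0\le\chi\le1$ and $\chi=1$ on $\frac12Q_0$. Let $\nu,\eta$ belong to $\cG$, and put
\[
 g(x):=\chi(x)e^{\ii\lambda\nu\cdot x},\qquad f_0:=(\ii\lambda)^{-k}g .
\]
With a constant $C_1$ independent of $\nu$ and $\lambda$,
\begin{equation}\label{eq:f0}
 \|\nabla^kf_0-g\nu^{\otimes k}\|_{p,w}+\sum_{m<k}\|\nabla^mf_0\|_{p,w}\le C_1/\lambda .
\end{equation}
Let $\mathfrak m(\xi)$ be $-\ii\xi/|\xi|$ or $e^{-|\xi|^2}$, according to the choice of $T$. Then
\[
 T\nabla^kf_0(x)=\frac{e^{\ii\lambda\nu\cdot x}}{(2\pi)^d}\int\mathfrak m(\nu+\xi/\lambda)\otimes(\nu+\xi/\lambda)^{\otimes k}\,\hat\chi(\xi)e^{\ii x\cdot\xi}\dd\xi .
\]
So $|T\nabla^kf_0|\to|\mathfrak m(\nu)|\chi\ge e^{-1}\chi$ as $\lambda\to\infty$, uniformly in $x$ and $\nu$. For large $\lambda$ we obtain
\begin{equation}\label{eq:lower}
 \|\one_{Q_0}T\nabla^kf_0\|_{p,w}\ge\tfrac13w(\tfrac12Q_0)^{1/p}\ge c_0,
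\end{equation}
where $c_0>0$ depends only on $p$, $d$ and the doubling constant. Fix such a $\lambda$, and then $\eps$, so that
\begin{equation}\label{eq:choice}
 C_0(C_1/\lambda+2\eps)+\eps\le c_0/2 .
\end{equation}
This also fixes the finitely many triples $(\cG,\nu,\eta)$. Below, $o(1)$ denotes a quantity that tends to zero as $N\to\infty$, uniformly in $Q_0$ and $\cG$.

\textit{Step 2: the correction.} Suppose that \eqref{eq:claim} fails. Then it also fails with $\cG\cap\cD(Q_0)$ replaced by some finite subfamily $\cG'$. Let
\[
 \cF:=\Big\{Q\in\cG':\sum_{P\in\cG',\,P\supseteq Q}\tau_P^2\le N\Big\},\qquad s:=\frac1N\sum_{Q\in\cF}\tau_Q^2\one_Q .
\]
Then $0\le s\le\one_{Q_0}$, and $s\ge1-\Lambda^2/N$ on $Q_0$ outside a set of $w$-measure less than $\eps^p$. Hence $\|\one_{Q_0}-s\|_{p,w}\le\eps+o(1)$. Define
\[
 f_1:=\sum_{Q\in\cF}c_Q\,\ell(Q)^k\eta^Q,\qquad c_Q:=N^{-1}\tau_Q\,g(x_Q).
\]
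Since $\sum_Q|c_Q|^2\one_Q\le N^{-1}\one_{Q_0}$, Lemma \ref{lem:orth} shows that
\[
 \Big\|\nabla^kf_1-\sum_Qc_Q[\nabla^k\eta]_Q\one_Q\Big\|_{p,w}+\Big\|R\nabla^kf_1-\sum_Qc_Q[R\nabla^k\eta]_Q\one_Q\Big\|_{p,w}=o(1).
\]
Moreover $\sum_Q|c_Q|\tau_Q\one_Q\le s$. For $x\in Q_0$,
\[
 \Big|\sum_Qc_Q\tau_Q\one_Q(x)-s(x)g(x)\Big|\lesssim\frac{\lambda\Lambda^2}N\sum_{Q\in\cF,\,Q\ni x}\ell(Q)=o(1).
\]
Together with \eqref{eq:directions}, these estimates give
\begin{equation}\label{eq:f1}
 \|\nabla^kf_1-g\nu^{\otimes k}\|_{p,w}\le2\eps+o(1),\qquad\|R\nabla^kf_1\|_{p,w}\le\eps+o(1).
\end{equation}

\textit{Step 3: the contradiction.} For $m<k$,
\[
 |\nabla^mf_1(x)|\le\frac\Lambda N\sum_{j\ge0}2^{-j(k-m)}\sum_{Q\in\cD_j(Q_0)}|(\nabla^m\eta)^Q(x)|\le\frac{C_\eta}N(1+|x|)^{-\beta-1}.
\]
Thus $\|\nabla^mf_1\|_{p,w}=o(1)$ for $m<k$. Also $\|e^{\lambda^{-2}\Delta}\nabla^kf_1\|_\infty\lesssim\lambda^k\|f_1\|_\infty=o(1)$. So for both choices of $T$ we have $\|\one_{Q_0}T\nabla^kf_1\|_{p,w}\le\eps+o(1)$. Insert $f=f_0-f_1$ into \eqref{eq:rescaled}. By \eqref{eq:f0}, \eqref{eq:lower} and \eqref{eq:f1},
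\[
 c_0-\eps\le C_0(C_1/\lambda+2\eps)+o(1).
\]
For large $N$ this contradicts \eqref{eq:choice}, and \eqref{eq:claim} follows.

\textit{Step 4: dominant cubes.} We return to the original normalisation. Fix $\cG$, and let $Q_1,Q_2,\dots$ be the maximal cubes $Q\in\cD(Q_0)$ with
\[
 \sum_{P\in\cG,\ Q\subseteq P\subseteq Q_0}\tau_P^2>N.
\]
They are proper subcubes of $Q_0$, and $\sum_{i\ge1}w(Q_i)\le(1-\eps^p)w(Q_0)$ by \eqref{eq:claim}. The cubes of $\cG\cap\cD(Q_0)$ contained in none of them contribute at most $Nw(Q_0)$ to $\sum\tau_Q^2w(Q)$. Iterating inside each $Q_i$ bounds the sum over $\cG\cap\cD(Q_0)$ by $N\eps^{-p}w(Q_0)$. This proves the lemma for the sum over dominant cubes.

\textit{Step 5: all cubes.} If $\tau_Q>0$, let $Q^*$ maximise $\rho(Q,P)^{-A}\tau_P$ among the dyadic cubes $P$ of the same size. A maximiser exists because $\tau_P\le\Lambda$, and it is dominant by submultiplicativity of $\rho$. Comparison with $P=Q$ gives
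\[
 \tau_Q^2w(Q)\lesssim\rho(Q,Q^*)^{-A-d-1}\tau_{Q^*}^2w(Q^*).
\]
If $Q\subseteq Q_0$ and $Q^*\subseteq P\in\cD$ with $\ell(P)=\ell(Q_0)$, then $\rho(Q,Q^*)\gtrsim\rho(Q_0,P)$. Sum first over the cubes $Q$ with a given $Q^*$, and then apply Step 4 in each $P$. This yields
\[
 \sum_{Q\in\cD(Q_0)}\tau_Q^2w(Q)\lesssim\sum_{\ell(P)=\ell(Q_0)}\rho(Q_0,P)^{-A}w(P)\lesssim w(Q_0).\qedhere
\]
\end{proof}

\subsection{The proof of Proposition \ref{prop:Ainfty}}

\begin{proof}
As $w$ is doubling, it suffices to prove a reverse H\"older inequality on dyadic cubes.

\textit{Step 1: integrability of the maximal function.} For $P\in\cD$ and $J\ge1$, put
\[
 M_{P,J}:=\max_{0\le j\le J}w_{P,j},\qquad X_J:=\sup_{P\in\cD\text{ small}}\frac1{w(P)}\int_PM_{P,J}\le J+1 .
\]
We show that $X_J\lesssim1$ uniformly in $J$. Rescale a given small dyadic cube to $Q_0=[0,1)^d$. Lemma \ref{lem:carleson} then applies to all dyadic cubes of side one.

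Choose $\Phi\in\cS$ with $\Phi\ge\one_{[-1,1]^d}$ and spectrum in $B(0,\frac14)$. Put $\Phi_i:=2^{id}\Phi(2^i\cdot)$ and $u:=\sum_{j=1}^J\Phi\cdot(\psi_j*w)$. The spectrum of $\Phi\cdot(w-\phi_J*w)$ lies in $\{|\xi|\ge2^J-\frac14\}$. Hence, on $Q_0$ and for $0\le i\le J$,
\[
 w_{Q_0,i}\le\Phi_i*(\Phi w)=\Phi_i*\big(\Phi\cdot(\phi_0*w)\big)+\Phi_i*u .
\]
By doubling, the first term on the right is $O(w(Q_0))$. The $j$-th summand of $u$ has spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. The maximal and Littlewood--Paley descriptions of the unweighted Hardy space $H^1$ (see \cite{St93,Tr83}) therefore give
\[
 \int_{Q_0}M_{Q_0,J}\lesssim w(Q_0)+\|u\|_{H^1}\lesssim w(Q_0)+\int_{\R^d}\Phi\cdot\Big(\sum_{j=1}^J|\psi_j*w|^2\Big)^{1/2}.
\]
On a dyadic cube $P$ of side one,
\[
 \sum_{j=1}^J|\psi_j*w|^2\le M_{P,J}\sum_{Q\in\cD(P)}\tau_Q^2\frac{w(Q)}{|Q|}\one_Q .
\]
By Cauchy--Schwarz and Lemma \ref{lem:carleson}, the square root of this has integral $\lesssim X_J^{1/2}w(P)$ over $P$. Summing over $P$ with the rapid decay of $\Phi$, we find $X_J\lesssim1+X_J^{1/2}$. So $X_J\lesssim1$.

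\textit{Step 2: small cubes.} We use the argument of \cite{HPR12}. Let $P\in\cD$ be small and $t\ge t_0:=\fint_Pw$. Decomposing $\{M_{P,J}>t\}$ into maximal dyadic cubes gives
\[
 \int_{\{M_{P,J}>t\}}M_{P,J}\le2^dX_J\,t\,|\{M_{P,J}>t\}|.
\]
Multiply by $\delta t^{\delta-1}$ and integrate over $t>t_0$. For small $\delta>0$, independent of $J$ and $P$, the right-hand side can be absorbed, and $\fint_PM_{P,J}^{1+\delta}\lesssim t_0^{1+\delta}$. Letting $J\to\infty$, we get
\begin{equation}\label{eq:RH}
 \fint_Pw^{1+\delta}\lesssim\Big(\fint_Pw\Big)^{1+\delta}.
\end{equation}
This finishes the homogeneous case.

\textit{Step 3: large cubes.} Let $0\in I$, and let $\bar w$ be obtained by averaging $w$ over the dyadic cubes of side one. For a large $Q\in\cD$, let $h:=\bar w^{1-p'}\sum_P\varphi^P$, where $P$ runs over the unit dyadic subcubes of $Q$. Then $\|h\|_W^p\lesssim\int_Q\bar w^{1-p'}$. On the translate $Q+(2\ell(Q),0,\dots,0)$, both $|R_1h|$ and $e^{\ell(Q)^2\Delta}h$ are $\gtrsim\fint_Q\bar w^{1-p'}$. By \eqref{eq:hyp} and doubling,
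\[
 \Big(\fint_Q\bar w\Big)\Big(\fint_Q\bar w^{1-p'}\Big)^{p-1}\lesssim1 .
\]
Thus $\bar w$ is a dyadic $A_p$ weight, and so it satisfies a reverse H\"older inequality on dyadic cubes. Decrease $\delta$ if necessary. By \eqref{eq:RH} on unit cubes, $\fint_Qw^{1+\delta}\lesssim\fint_Q\bar w^{1+\delta}\lesssim(\fint_Qw)^{1+\delta}$.
\end{proof}

\section{Singular integrals and functional calculus}\label{sec:proof}

After recalling what we need about weighted Hardy spaces, we prove Theorem \ref{thm:main} in Section \ref{subsec:mainproof} and the corollaries in Section \ref{subsec:corproof}.

\subsection{Weighted Hardy spaces}
For $F\in L^2(\R^d)$, put
\[
 \|F\|_{H^p(w)}:=\Big\|\sup_{t>0}|e^{t\Delta}F|\Big\|_{p,w},\qquad
 G_nF:=\Big(\int_0^\infty|(t\Delta)^ne^{t\Delta}F|^2\frac{\dd t}t\Big)^{1/2}.
\]
Clearly $\|F\|_{p,w}\le\|F\|_{H^p(w)}$. The following facts are known. See \cite{Bu82,ST89} for maximal functions, $S$ and multipliers, and \cite{Bu84,BBD20} for $G_n$.

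\begin{proposition}\label{prop:hardy}
Let $w\in A_\infty$ and let $\Phi\in\cS$ have integral one. For all sufficiently large $n$ and all $F\in L^2(\R^d)$,
\[
 \|F\|_{H^p(w)}\eqsim\Big\|\sup_{t>0}|t^{-d}\Phi(\cdot/t)*F|\Big\|_{p,w}\eqsim\|\mathcal M_nF\|_{p,w}\eqsim\|SF\|_{p,w}\eqsim\|G_nF\|_{p,w}.
\]
Moreover, $\|T_{\mathfrak m}F\|_{H^p(w)}\lesssim[\mathfrak m]_n\|F\|_{H^p(w)}$.
\end{proposition}

The description by higher-order Riesz transforms is also classical. We recall its proof in the form that we use.

\begin{lemma}\label{lem:rieszchar}
If $w\in A_\infty$, there is an $n$ such that $\|F\|_{H^p(w)}\lesssim\sum_{|\alpha|\le n}\|R^\alpha F\|_{p,w}$ for all $F\in\Cc^\infty$.
\end{lemma}

\begin{proof}
We may take $F$ real. Choose $s\in(0,1)$ with $w\in A_{p/s}$, and $n\ge1$ with $s\ge(d-1)/(d+n-1)$. Let $R_0$ be the identity, and let $V(x,t)$ be the Poisson extension of $(R_{i_1}\cdots R_{i_n}F)_{i_1,\dots,i_n=0}^d$. This is the $n$-th gradient of a harmonic function on the upper half-space, so $|V|^s$ is subharmonic by \cite{CZ64}. It is bounded and continuous up to the boundary. Hence $\sup_t|V(\cdot,t)|^s\lesssim M(|V(\cdot,0)|^s)$.

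Since $M$ is bounded on $L^{p/s}(w)$, the Poisson maximal function of $F$ satisfies the asserted bound. It dominates a multiple of $\sup_t|t^{-d}\Phi(\cdot/t)*F|$ for a suitable $\Phi\in\cS$ with integral one, see \cite[Chapter III, \S1]{St93}. Now apply Proposition \ref{prop:hardy}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{subsec:mainproof}

\begin{proof}
We show that each assertion is equivalent to
\begin{equation}\label{eq:H}
 w\in A_\infty\quad\text{and}\quad\|Df\|_{H^p(w)}\lesssim\|f\|_W\ \text{ for all }f\in\Cc^\infty .\tag{H}
\end{equation}
Proposition \ref{prop:Ainfty} gives \ref{it:maximal}$\Leftrightarrow$\eqref{eq:H}. Proposition \ref{prop:hardy} gives \ref{it:LP}$\Leftrightarrow$\eqref{eq:H}. Since multipliers commute with $D$, it also gives \eqref{eq:H}$\Rightarrow$\ref{it:mikhlin}. Assertion \ref{it:mikhlin} contains \ref{it:riesz}, and by Cauchy's estimates it implies \ref{it:calculus} for every $\omega$. Four implications remain.

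\textit{Proof of \ref{it:cubes}$\Rightarrow$\ref{it:maximal}.} By Lemma \ref{lem:doubling}, $w$ is doubling. By \eqref{eq:Nbasic}, each point of $\{\cN f>\lambda\}$ is the centre of a cube with $E(f,Q)\gtrsim\lambda$. Cover a compact subset of this set by finitely many such cubes. The Vitali covering lemma, doubling and \ref{it:cubes} then give $\lambda^pw(\{\cN f>\lambda\})\lesssim\|f\|_W^p$. Proposition \ref{prop:improve} with $q=p$ and \eqref{eq:Nbasic} imply \ref{it:maximal}.

\textit{Proof of \eqref{eq:H}$\Rightarrow$\ref{it:cubes} and of openness.} Take $L$ so large that Proposition \ref{prop:hardy} applies to $\mathcal M_{L+1}$. By \eqref{eq:NM}, $\|\cN f\|_{p,w}\lesssim\|f\|_W$. Hence \eqref{eq:strong} holds on an open interval containing $p$. Given $r$ in that interval, apply Proposition \ref{prop:osc} with a smaller $q$ from the interval. For disjoint cubes we obtain
\[
 \sum_{Q\in\mathcal Q}w(Q)E(f,Q)^r\lesssim\int_{\R^d}(\cN f)^rw\lesssim\|Df\|_{r,w}^r .
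\]
This is \ref{it:cubes} for every exponent $r$ near $p$.

\textit{Proof of \ref{it:riesz}$\Rightarrow$\eqref{eq:H}.} Proposition \ref{prop:Ainfty} gives $w\in A_\infty$. By Lemma \ref{lem:rieszchar}, it suffices to show that \ref{it:riesz} can be iterated.

Let $m_0:=\min I$. By Euler's identity, $\nabla^{m_0}(x/|x|^{d+1})$ vanishes nowhere on $\R^d\setminus\{0\}$. Thus $|\nabla^{m_0}R\varphi(x)|\gtrsim|x|^{-d-m_0}$ for large $|x|$, and \ref{it:riesz} implies
\begin{equation}\label{eq:tail}
 \int_{\R^d}(1+|x|)^{-(d+m_0)p}w<\infty .
\end{equation}
Let $f\in\Cc^\infty$ and $u:=R^\alpha f$. The kernel of $R^\alpha$ is smooth and homogeneous of degree $-d$ away from the origin. So $u$ is smooth and $|\nabla^mu(x)|\le C_{f,\alpha,m}(1+|x|)^{-d-m}$ for every $m$.

Take $\chi\in\Cc^\infty$ equal to one near $0$, and put $u_i:=\chi(\cdot/i)u$. Then $Du_i\to Du$ in $L^2$, and also in $L^p(w)$ by \eqref{eq:tail}. Along a subsequence, $DR_ju_i\to DR_ju$ almost everywhere. Fatou's lemma gives $\|R_ju\|_W\lesssim\|u\|_W$, with the constant from \ref{it:riesz}. By induction, $\|R^\alpha f\|_W\lesssim_\alpha\|f\|_W$.

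\textit{Proof of \ref{it:calculus}$\Rightarrow$\eqref{eq:H}.} Taking $h(z)=e^{-tz}$ and using Proposition \ref{prop:Ainfty}, we get $w\in A_\infty$. Let $n$ be as in Proposition \ref{prop:hardy}, and put $h_0(z):=z^ne^{-z}$ and $h_1(z):=zh_0'(z)$. The sums $\sum_{|j|\le J}\pm h_i(s2^jz)$ are bounded on $\Sigma_\omega$, uniformly in $J$, in $s\in[1,2]$ and in the signs. By \ref{it:calculus} and Khintchine's inequality, the square functions
\[
 S_{i,s}:=\Big(\sum_{j\in\Z}|h_i(-s2^j\Delta)Df|^2\Big)^{1/2},\qquad i\in\{0,1\},
\]
satisfy $\|S_{i,s}\|_{p,w}\lesssim\|f\|_W$. The fundamental theorem of calculus in $s$ and Minkowski's inequality give $G_n(Df)\le S_{0,1}+\int_1^2S_{1,s}\dd s$. Hence $\|G_n(Df)\|_{p,w}\lesssim\|f\|_W$, which yields \eqref{eq:H}.
\end{proof}

\subsection{The proofs of Corollaries \ref{cor:admissible} and \ref{cor:power}}\label{subsec:corproof}

\begin{proof}[Proof of Corollary \ref{cor:admissible}]
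By H\"older's inequality and the choice $u=w_{Q,j}^{1-p'}$, condition \eqref{eq:explicit} is equivalent to
\begin{equation}\label{eq:explicit2}
 \fint_Qu\lesssim2^{j\sigma}\langle u\rangle_{p,Q}\quad\text{for all $u\ge0$ that are constant on the cubes of }\cD_j(Q).
\end{equation}
If the assertions of the theorem hold, then its proof gives \eqref{eq:strong} for some $q<p$. Now \eqref{eq:step} with $r=p$ is \eqref{eq:explicit2} with $\sigma=kq/p$.

Conversely, let $w$ be $p$-admissible and assume \eqref{eq:explicit2}. For a cube $P$, choose $\pi_P\in\cP_{k-1}$ with $\int_P\partial^\alpha(f-\pi_P)\,w=0$ for $|\alpha|<k$. Iterating \eqref{eq:poincare} gives $\langle f-\pi_P\rangle_{p,P}\lesssim\ell(P)^k\langle\nabla^kf\rangle_{p,P}$. By doubling, $\sup_P|\pi|\lesssim\langle\pi\rangle_{p,P}$ for $\pi\in\cP_{k-1}$. It follows that $\pi_P(x)\to f(x)$ as $P$ shrinks to $x$, and that
\[
 \sup_{P'}|\pi_{P'}-\pi_P|\lesssim\ell(P)^k\langle\nabla^kf\rangle_{p,P}
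\]
for each child $P'$ of $P$. Telescoping and \eqref{eq:explicit2} give
\[
 E(f,Q)\lesssim\sum_{j\ge0}2^{-j(k-\sigma)}\langle\nabla^kf\rangle_{p,Q}\lesssim\langle\nabla^kf\rangle_{p,Q},
\]
and \ref{it:cubes} follows. Lastly, \eqref{eq:doubling} gives $w_{Q,j}\gtrsim2^{-j(\beta-d)}\fint_Qw$. So \eqref{eq:explicit} holds with $\sigma=(\beta-d)/p$ for every doubling weight.
\end{proof}

For the power weights we separate the scales below and above the distance to the hyperplane, and treat the latter with Hardy's inequality. This technique is used for resolvent kernels on the half-line in \cite[Section 3.1]{Ro26}.

\begin{proof}[Proof of Corollary \ref{cor:power}]
Write $w=\varrho^\gamma$, where $\varrho(x)$ is $|x_1|$ or $\min\{|x_1|,1\}$, respectively.

\textit{Sufficiency.} Choose $j\in\{0,\dots,k\}$ with $-1<\gamma-jp<p-1$, so that $v:=\varrho^{\gamma-jp}\in A_p$. Let $x\in Q$ and $m\in I$. If $\ell(Q)\le\varrho(x)/2$, then $\varrho\eqsim\varrho(x)$ on $Q$, and we use the unweighted Poincar\'e inequality of order $m$. Otherwise we use that of order $m_*:=\max\{m-j,0\}$. This gives
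\[
 \varrho(x)^jE(f,Q)\lesssim\sum_{m\in I}\Big(M(\varrho^j\nabla^mf)(x)+M(\nabla^{m_*}f)(x)\Big).
\]
Hardy's inequality states that $\int_0^\infty|u|^ps^{\delta-p}\dd s\lesssim\int_0^\infty|u'|^ps^\delta\dd s$ for $\delta>p-1$ and $u\in\Cc^\infty(\R)$. Apply it $j$ times in $x_1$, with a cut-off near $x_1=0$ in the inhomogeneous case. We get $\|\nabla^{m_*}f\|_{p,v}\lesssim\|f\|_W$. Since $M$ is bounded on $L^p(v)$, the function $x\mapsto\sup_{Q\ni x}E(f,Q)$ has $L^p(w)$-norm $\lesssim\|f\|_W$. This implies \ref{it:cubes}.

\textit{Necessity.} Apply the inhomogeneous condition \ref{it:cubes} to $f(\cdot/\delta)$ and the correspondingly dilated cubes, and let $\delta\to0$. This gives the homogeneous condition for $|x_1|^\gamma$, so we may assume $I=\{k\}$. For $Q=[0,1)^d$, the left-hand side of \eqref{eq:explicit} is $\gtrsim2^{j(\gamma-p+1)}$. Hence $\gamma<(k+1)p-1$.

Now let $\gamma=jp-1$ with $1\le j\le k$. Take $\theta\in\Cc^\infty(\R)$ with $\theta(0)=1$. Put $u_n(s):=s^{k-j}\theta(n^{-1}\log s)$ for $s>0$, and $u_n(s):=0$ otherwise. Every term of $u_n^{(k)}$ contains a derivative of $\theta$. Thus $|u_n^{(k)}(s)|\lesssim n^{-1}s^{-j}$ on a set of logarithmic length $O(n)$, and $u_n^{(k)}$ vanishes elsewhere.

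Suppose that \ref{it:cubes} holds. Apply it to $u_n(x_1)\chi(x_2/r,\dots,x_d/r)$, with $\chi\in\Cc^\infty$ equal to one on $[-1,1]^{d-1}$, and to about $r^{d-1}$ disjoint cubes of the form $[-1,1)\times Q'$. Letting $r\to\infty$ gives
\[
 \inf_{\pi\in\cP_{k-1}}\Big(\int_{-1}^1|u_n-\pi|\Big)^p\lesssim\int_0^\infty|u_n^{(k)}|^ps^{jp-1}\dd s\lesssim n^{1-p}.
\]
But $u_n$ converges in $L^1(-1,1)$ to $s^{k-j}\one_{\{s>0\}}$, which is not a polynomial. This is a contradiction.
\end{proof}

We end by discussing two ways in which one might try to weaken the conditions of the theorem.

\begin{remark}\label{rem:single}
In contrast to the case $k=0$, it is not enough to require \ref{it:cubes} for one cube at a time. Let $d\ge2$, $I=\{1\}$ and $w=|x_1|^{p-1}$. By Corollary \ref{cor:power}, the assertions of the theorem fail. Nevertheless $w(Q)E(f,Q)^p\lesssim\|f\|_W^p$ for every cube.

Indeed, if $Q$ has distance at least $\ell(Q)$ from $\{x_1=0\}$, this follows from the unweighted Poincar\'e inequality. Otherwise, dilation and tangential translation reduce it to $\ell(Q)=1$ and $Q\subseteq[-2,2]^d$. Then
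\[
 \int_Q|f|\lesssim\int_{[-3,3]^d}(|f|+|\partial_1f|)\,|x_1|\lesssim\big\|f/|x|\big\|_{p,w}+\|\nabla f\|_{p,w}\lesssim\|\nabla f\|_{p,w}.
\]
The last step is Hardy's inequality along rays, which applies because $d+p-2>p-1$.
\end{remark}

\begin{remark}
By Proposition \ref{prop:Ainfty}, uniform boundedness of the heat semigroup in $\|\cdot\|_W$ already forces $w\in A_\infty$. For $k=0$ it is equivalent to $A_p$. We do not know whether, for $k\ge1$, it implies the assertions of Theorem \ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad82} E.~Adams, On weighted norm inequalities for the Hilbert transform of functions with moments zero, \emph{Trans. Amer. Math. Soc.} 272 (1982), 487--500.

\bibitem{AHLMT02} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and Ph.~Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\R^n$, \emph{Ann. of Math.} 156 (2002), 633--654.

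\bibitem{Bu82} H.-Q.~Bui, Weighted Besov and Triebel spaces: interpolation by the real method, \emph{Hiroshima Math. J.} 12 (1982), 581--605.

\bibitem{Bu84} H.-Q.~Bui, Characterizations of weighted Besov and Triebel--Lizorkin spaces via temperatures, \emph{J. Funct. Anal.} 55 (1984), 39--62.

\bibitem{BBD20} H.-Q.~Bui, T.~A.~Bui and X.~T.~Duong, Weighted Besov and Triebel--Lizorkin spaces associated to operators, arXiv:1809.02795.

\bibitem{CZ64} A.~P.~Calder\'on and A.~Zygmund, On higher gradients of harmonic functions, \emph{Studia Math.} 24 (1964), 211--226.

\bibitem{CF74} R.~R.~Coifman and C.~Fefferman, Weighted norm inequalities for maximal functions and singular integrals, \emph{Studia Math.} 51 (1974), 241--250.

\bibitem{DR16} G.~De~Philippis and F.~Rindler, On the structure of $\mathcal A$-free measures and applications, \emph{Ann. of Math.} 184 (2016), 1017--1039.

\bibitem{Di05} L.~Diening, Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces, \emph{Bull. Sci. Math.} 129 (2005), 657--700.

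\bibitem{DP26} F.~Di~Plinio, Sparse domination modulo polynomials, arXiv:2610.09771.

\bibitem{DWW23} F.~Di~Plinio, B.~D.~Wick and T.~Williams, Wavelet representation of singular integral operators, arXiv:2009.01212.

\bibitem{FKP91} R.~Fefferman, C.~Kenig and J.~Pipher, The theory of weights and the Dirichlet problem for elliptic equations, \emph{Ann. of Math.} 134 (1991), 65--124.

\bibitem{HK00} P.~Haj{\l}asz and P.~Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000), no.~688.

\bibitem{HKM93} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

\bibitem{HMW73} R.~Hunt, B.~Muckenhoupt and R.~Wheeden, Weighted norm inequalities for the conjugate function and Hilbert transform, \emph{Trans. Amer. Math. Soc.} 176 (1973), 227--251.

\bibitem{HPR12} T.~Hyt\"onen, C.~P\'erez and E.~Rela, Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type, \emph{J. Funct. Anal.} 263 (2012), 3883--3899.

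\bibitem{KZ08} S.~Keith and X.~Zhong, The Poincar\'e inequality is an open ended condition, \emph{Ann. of Math.} 167 (2008), 575--599.

\bibitem{Kr99} N.~V.~Krylov, Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space, \emph{Comm. Partial Differential Equations} 24 (1999), 1611--1653.

\bibitem{LLRV25} N.~Lindemulder, E.~Lorist, F.~B.~Roodenburg and M.~C.~Veraar, Functional calculus on weighted Sobolev spaces for the Laplacian on the half-space, \emph{J. Funct. Anal.} 289 (2025), 110985.

\bibitem{Mi90} A.~Miyachi, Hardy--Sobolev spaces and maximal functions, \emph{J. Math. Soc. Japan} 42 (1990), 73--90.

\bibitem{Mu72} B.~Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, \emph{Trans. Amer. Math. Soc.} 165 (1972), 207--226.

\bibitem{Ro26} F.~B.~Roodenburg, Optimal semigroup estimates and functional calculus for the Laplacian on weighted Sobolev spaces, arXiv:2608.13314.

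\bibitem{SW22} E.~T.~Sawyer and B.~D.~Wick, Two weight Sobolev norm inequalities for fractional vector Riesz transforms and doubling weights, arXiv:2207.14684.

\bibitem{St93} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{ST89} J.-O.~Str\"omberg and A.~Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Mathematics 1381, Springer, 1989.

\bibitem{SW82} J.-O.~Str\"omberg and R.~L.~Wheeden, Relations between $H^p_u$ and $L^p_u$ with polynomial weights, \emph{Trans. Amer. Math. Soc.} 270 (1982), 439--467.

\bibitem{Tr83} H.~Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}
\end{document}
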